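\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\m}{\mathbf m}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Rotating configurations with multiple vorticity holes]{A Contraction Argument for Rotating Euler Configurations\\ with Multiple Vorticity Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Baroncini, Cantero, Garc\'ia, Hassainia and Mateu: the planar Euler equations have uniformly rotating solutions made of a nearly circular patch that encloses $\m\geq2$ concentrated components of negative vorticity. These components have size $\eps$ and sit on a regular polygon of radius $\eps^\alpha$.

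We require the relative stream function to be constant on each interface, and solve this condition for merely continuous curves by the contraction principle in the supremum norm. The curves are then regular because they are noncritical level curves. No singular integral operator appears, and the nonlinear operator is never differentiated. The argument also enlarges the range $\frac1{\m+2}<\alpha<\frac12$ of the original theorem to $0<\alpha<\frac23$.
\end{abstract}

\maketitle

\section{Introduction}

In terms of the vorticity $\omega$, the velocity $u$ and the stream function $\psi$, an ideal incompressible fluid in the plane obeys
\begin{equation}\label{euler}
\partial_t\omega+\operatorname{div}(u\,\omega)=0,\qquad
u=\nabla^\perp\psi,\qquad
\psi(t,x)=\frac1{2\pi}\int_{\R^2}\log|x-y|\,\omega(t,y)\dd y .
\end{equation}
Here $\nabla^\perp=(-\partial_2,\partial_1)$ and $x^\perp=(-x_2,x_1)$. We identify $\R^2$ with $\C$, write $\D$ for the unit disk, and set $\T=\R/2\pi\mathbb Z$.

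\subsection{Rotating vortex patches}
By Yudovich's theorem \cite{Y}, each $\omega_0\in L^1\cap L^\infty$ generates a unique global weak solution of \eqref{euler}. This solution is called uniformly rotating if it equals $\omega_0(e^{-i\Omega t}x)$ for some $\Omega\in\R$. Rotating patches close to a disk were obtained through bifurcation by Burbea \cite{B} and by Hmidi, Mateu and Verdera \cite{HMV}. Examples with one hole, close to an annulus, are due to de la Hoz, Hmidi, Mateu and Verdera \cite{HHMV}.

\subsection{Desingularization of point vortices}
Further examples arise when the point vortices of a relative equilibrium are replaced by small patches. Turkington \cite{T} did this for regular polygons, and Wan \cite{W} for nondegenerate configurations. Hmidi and Mateu \cite{HM} treated vortex pairs by applying the implicit function theorem to the contour-dynamics equations in H\"older spaces. Their method was carried over to polygons by Garc\'ia \cite{G} and to general equilibria by Hassainia and Wheeler \cite{HW}.

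With the same method, Baroncini, Cantero, Garc\'ia, Hassainia and Mateu \cite{BCGHM} placed a collapsing polygon of concentrated vortices inside a Rankine vortex. Xue and Zhan \cite{XZ} then constructed patches with several holes of zero vorticity. They start from a fixed configuration of \cite{G}, and their regime differs from that of \cite{BCGHM}.

\subsection{Main result}
Given domains $\mathcal D_1^\eps$ and $\mathcal D_2^{\eps,\sigma}$, consider
\begin{equation}\label{ansatz}
\omega_{0,\eps}^\sigma=\one_{\mathcal D_1^\eps}-\frac1{\pi\eps^2}\sum_{j=1}^{\m}\one_{\mathcal D_{2,j}^{\eps,\sigma}},
\qquad
\mathcal D_{2,j}^{\eps,\sigma}=e^{i\frac{\pi\sigma}{\m}}e^{i\frac{2\pi(j-1)}{\m}}\bigl(\eps\mathcal D_2^{\eps,\sigma}+\eps^\alpha\bigr).
\end{equation}
For $\frac1{\m+2}<\alpha<\frac12$, the following statement is \cite[Theorem 1.1]{BCGHM}.

\begin{theo}\label{main}
Let $\m\geq2$, $\nu\in(0,1)$, $0<\alpha<\frac12$ and $\sigma\in\{0,1\}$. There is $\eps_0>0$ such that, for every $\eps\in(0,\eps_0)$, one can find $\Lambda_\eps\in\R$ and bounded simply connected domains $\mathcal D_1^\eps$, $\mathcal D_2^{\eps,\sigma}$ with $C^{1,\nu}$ boundaries for which:
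\begin{enumerate}
\item $\mathcal D_1^\eps$ is invariant under rotation by $2\pi/\m$ and under reflection in the real axis;
\item the closures of the $\mathcal D_{2,j}^{\eps,\sigma}$ are pairwise disjoint and contained in $\mathcal D_1^\eps$;
\item as $\eps\to0^+$, we have $\Lambda_\eps\to0$, and $\partial\mathcal D_1^\eps$, $\partial\mathcal D_2^{\eps,\sigma}$ are polar graphs whose radii tend to $1$ in $C^{1,\nu}(\T)$;
\item $\omega_{0,\eps}^\sigma(e^{-i\Omega_\eps t}x)$ is a weak solution of \eqref{euler}, where
\[
\Omega_\eps=\frac{1-\m}{4\pi\eps^{2\alpha}}+\frac{\Lambda_\eps}{\eps^\alpha}.
\]
\end{enumerate}
\end{theo}

\begin{rem}[The range of $\alpha$]
In \cite{BCGHM} both boundaries are perturbed at the prescribed order $\eps$, and this choice produces the two bounds on $\alpha$. Here the solutions exist for every $\alpha\in(0,1)$, and an upper bound is needed only for $\Lambda_\eps\to0$. A short supplement, Proposition \ref{supp}, extends the theorem to $0<\alpha<\frac23$ for all $\m$. This includes the range $\frac17<\alpha<\frac23$ pointed out in \cite{BCGHM} for $\m=5$.
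\end{rem}

\subsection{Outline of the proof}
The contour-dynamics equations say that the tangential derivative of the relative stream function vanishes on each interface. We do not take this derivative. The undifferentiated equations make sense for continuous radial graphs, and their only singular kernel is the logarithm, which is integrable.

We treat the radius $d=\eps^\alpha$ of the polygon and the relative size $\delta=\eps^{1-\alpha}$ of the holes as independent small parameters. The outer equation is divided by the large angular velocity, which makes all of its nonlocal terms small. The inner equation is a small perturbation of the equation for an isolated patch near the disk. Together they take the form $\mathcal Lv+\mathcal R(v)=0$, where $\mathcal L$ is a fixed isomorphism and $\mathcal R$ has a small Lipschitz constant in the supremum norm. Banach's theorem gives a solution, and the implicit function theorem in two real variables shows that its boundaries are $C^{1,\nu}$.

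Several ingredients are borrowed. The ansatz, the symmetry classes and the parametrization by the square of the radius are those of \cite{BCGHM}, where that parametrization is credited to \cite{BHM}. As in \cite{HM,BCGHM}, the angular velocity supplies the missing first Fourier mode. Solving a level-set condition by successive approximations is classical in the theory of rotating fluid masses \cite{L}, and the same condition is the starting point of Long, Wang and Zeng \cite{LWZ} for concentrated patches. Huang and Tong \cite{HT} constructed a vortex dipole as a fixed point among continuous graphs and obtained its regularity afterwards. The contribution here is to combine these ideas in a scaling where three elementary estimates suffice. No result of the papers cited in this paragraph is used.

\subsection{Organization of the paper}
Section \ref{s2} sets up the equations, and Section \ref{s3} expands them near the circles. Section \ref{s4} contains the Lipschitz estimates. Theorem \ref{main} is proved in Section \ref{s5}. Appendix \ref{app} proves two lemmas, on potentials and on level curves.

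\section{Formulation and scaling}\label{s2}

Throughout, $\|\cdot\|$ is the supremum norm on $\T$ and $\dd y$ is the area element. Constants $C$ depend only on $\m$, and also on $\nu$ when H\"older norms are involved.

\subsection{The relative stream function}
Recall that the logarithmic potential of a bounded, compactly supported function is of class $C^1$, and that its gradient is obtained by differentiating under the integral.

\begin{lem}\label{criterion}
Let $\omega_0$ be a finite linear combination of characteristic functions of domains bounded by $C^1$ Jordan curves, and let $\psi_0$ be its stream function. If $\Phi=\psi_0-\frac\Omega2|x|^2$ is constant on each of these curves, then $\omega_0(e^{-i\Omega t}x)$ is a weak solution of \eqref{euler}.
\end{lem}

\begin{proof}
The Biot--Savart law commutes with rotations, so \eqref{euler} reduces to $\operatorname{div}(\omega_0\nabla^\perp\Phi)=0$ in the sense of distributions. If $D$ is one of the domains and $\varphi$ is a test function, Green's formula gives $\int_D\nabla^\perp\Phi\cdot\nabla\varphi=\oint_{\partial D}\Phi\dd\varphi$. This vanishes because $\Phi$ is constant on $\partial D$.
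\end{proof}

\subsection{Radial parametrization}
We use the coordinates $\xi(s,\vartheta)=\sqrt{1+2s}\,e^{i\vartheta}$, in which the area element is $\mathrm ds\dd\vartheta$. Set
\[
A=\xi\bigl([-\tfrac14,\tfrac14]\times\T\bigr)=\bigl\{\tfrac12\leq|z|^2\leq\tfrac32\bigr\},\qquad B=\{|z|\leq2\}.
\]
For a real function $h\in C(\T)$ with $\|h\|\leq\frac14$, let $D_h\subset B$ be the star-shaped domain enclosed by the curve $z_h(\vartheta)=\xi(h(\vartheta),\vartheta)\in A$. For two such functions,
\begin{equation}\label{geom}
|D_h|=\pi+\int_\T h,\qquad |D_h\triangle D_k|\leq2\pi\|h-k\|,\qquad \|z_h-z_k\|\leq\sqrt2\,\|h-k\|,
\end{equation}
and $D_h\triangle D_k\subset A$. Define
\[
P_h(z)=\frac1\pi\int_{D_h}\log|z-y|\dd y .
\]
For the disk, $P_0(z)=\frac12(|z|^2-1)$ if $|z|\leq1$ and $P_0(z)=\log|z|$ otherwise. In particular,
\begin{equation}\label{disk}
\partial_s(P_0\circ\xi)=\min\Bigl\{1,\frac1{1+2s}\Bigr\}.
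\end{equation}

\subsection{Symmetry reduction and the nonlinear operator}
Let $\mathcal E$ be the Banach space of even continuous real functions on $\T$ with zero mean, and put
\[
X_1=\bigl\{f\in\mathcal E: f(\cdot+\tfrac{2\pi}\m)=f\bigr\},\qquad
X_2=\Bigl\{g\in\mathcal E:\int_\T g(\vartheta)\cos\vartheta\dd\vartheta=0\Bigr\}.
\]
We give $X=X_1\times X_2\times\R$ and $Y=X_1\times\mathcal E$ the maximum norms, also written $\|\cdot\|$. The unknown $v=(f,g,b)$ ranges over the fixed ball
\[
\mathcal B=\bigl\{v\in X:\|v\|\leq\tfrac1{8\pi}\bigr\}.
\]
Take any $0<\delta,d\leq\frac1{2\m}$, and set $\eps=\delta d$, $\zeta=e^{2\pi i/\m}$ and $\Omega_0=\frac{1-\m}{4\pi}$. To $v\in\mathcal B$ we associate
\begin{equation}\label{config}
\omega_0=\one_{D_f}-\frac1{\pi\eps^2}\sum_{j=0}^{\m-1}\one_{\zeta^j(d+\eps D_{\delta g})},
\qquad
\Omega=\frac{\Omega_0+b}{d^2}.
\end{equation}
Note that $|D_{\delta g}|=\pi$ and $|\Omega_0+b|\geq\frac1{8\pi}$. Since $|1-\zeta^j|\geq\frac4\m\geq8\delta$ for $1\leq j\leq\m-1$,
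\begin{equation}\label{sep}
\text{the disks }\zeta^j(d+\eps B)\text{ are pairwise disjoint and lie in }\{|x|\leq\tfrac12\}\subset D_f .
\end{equation}
The relative stream function of \eqref{config} is
\begin{equation}\label{Phi}
\Phi(x)=\frac12P_f(x)-H_v(x)-\frac\Omega2|x|^2,\qquad
H_v(x)=\frac1{2\pi^2}\sum_{j=0}^{\m-1}\int_{D_{\delta g}}\log\bigl|x-\zeta^j(d+\eps y)\bigr|\dd y .
\end{equation}
We normalize it in two ways, one for each boundary:
\[
W_1(z)=-\Omega^{-1}\Phi(z),\qquad W_2(z)=-2\pi\,\Phi(d+\eps z).
\]
Let $\Pi$ be the operator that subtracts from a function on $\T$ its mean, and define
\[
\mathcal F(v)=\Bigl(\Pi[W_1\circ z_f],\ \delta^{-1}\Pi[W_2\circ z_{\delta g}]\Bigr).
\]
The vorticity $\omega_0$, and hence $\Phi$, is invariant under $x\mapsto\zeta x$ and $x\mapsto\bar x$. Therefore $\mathcal F$ maps $\mathcal B$ into $Y$, and $\mathcal F(v)=0$ if and only if $\Phi$ is constant on each of the $\m+1$ interfaces.

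\section{Expansion near the limiting configuration}\label{s3}

For the outer boundary, \eqref{Phi} gives directly
\begin{equation}\label{W1}
W_1(z)=\tfrac12|z|^2+\Omega^{-1}\bigl(H_v(z)-\tfrac12P_f(z)\bigr).
\end{equation}
The value of $\Omega_0$ enters in the corresponding formula for the inner boundary. Write $\ell(w)=\log|1+w|-\re w$. This function is harmonic in $\D$, and $\ell(0)=0$, $\nabla\ell(0)=0$.

\begin{pro}
For $z\in B$, and up to an additive constant,
\begin{equation}\label{W2}
W_2(z)=P_{\delta g}(z)+2\pi\delta b\re z+\delta E_v(z),
\end{equation}
where
\begin{equation}\label{E}
\begin{aligned}
E_v(z)={}&\frac1{\pi\delta}\sum_{j=1}^{\m-1}\int_{D_{\delta g}}\ell\Bigl(\delta\,\frac{z-\zeta^jy}{1-\zeta^j}\Bigr)\dd y
-\frac1\delta\int_A(\one_{D_f}-\one_\D)(y)\log\Bigl|1+\frac{\eps z}{d-y}\Bigr|\dd y\\
&+\pi\delta\bigl(\Omega_0+b-\tfrac12d^2\bigr)|z|^2-\pi d^2\re z .
\end{aligned}
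\end{equation}
\end{pro}

\begin{proof}
Let $\equiv$ denote equality up to a term independent of $z$. The three terms of \eqref{Phi} contribute
\begin{align*}
-\pi P_f(d+\eps z)&\equiv-\pi\delta d^2\bigl(\re z+\tfrac\delta2|z|^2\bigr)-\int_A(\one_{D_f}-\one_\D)(y)\log\Bigl|1+\frac{\eps z}{d-y}\Bigr|\dd y,\\
2\pi H_v(d+\eps z)&\equiv P_{\delta g}(z)+\frac1\pi\sum_{j=1}^{\m-1}\int_{D_{\delta g}}\log\Bigl|1+\delta\,\frac{z-\zeta^jy}{1-\zeta^j}\Bigr|\dd y,\\
\pi\Omega|d+\eps z|^2&\equiv\pi(\Omega_0+b)\bigl(2\delta\re z+\delta^2|z|^2\bigr).
\end{align*}
The first line uses the formula for $P_0$ inside $\D$. In the second line, write $\log|1+w|=\re w+\ell(w)$. Since $|D_{\delta g}|=\pi$, the terms $\re w$ add up, modulo a constant, to
\[
\delta\re\Bigl(z\sum_{j=1}^{\m-1}\frac1{1-\zeta^j}\Bigr)=\frac{\m-1}2\,\delta\re z=-2\pi\Omega_0\,\delta\re z,
\]
where we used $(1-\zeta^j)^{-1}+(1-\zeta^{-j})^{-1}=1$. This cancels the term $2\pi\Omega_0\delta\re z$ in the third line, and what remains is \eqref{W2}.
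\end{proof}

\section{Lipschitz estimates for the nonlinear operator}\label{s4}

\subsection{Self-interaction}
For $h\in C(\T)$, let
\[
\mathcal Kh(\vartheta)=-\frac1\pi\int_\T\log|e^{i\vartheta}-e^{i\eta}|\,h(\eta)\dd\eta .
\]
The kernel is integrable, so $\mathcal K$ is bounded on $C(\T)$. The Fourier series $-\log|1-e^{i\tau}|=\sum_{n\geq1}n^{-1}\cos n\tau$ shows that $\mathcal K$ annihilates constants and multiplies the $n$-th Fourier mode by $1/n$. For $\|h\|\leq\frac14$, define $\mathcal N(h)$ by
\begin{equation}\label{N}
P_h\circ z_h=h-\mathcal Kh+\mathcal N(h).
\end{equation}

\begin{lem}\label{self}
We have $\mathcal N(0)=0$. For $0<\rho\leq\frac14$ there is $\kappa(\rho)<\infty$, with $\kappa(\rho)\to0$ as $\rho\to0$, such that
\[
\|\mathcal N(h)-\mathcal N(k)\|\leq\kappa(\rho)\|h-k\|\qquad\text{whenever }\|h\|,\|k\|\leq\rho .
\]
\end{lem}

\begin{proof}
The first claim holds because $P_0$ vanishes on $\partial\D$. Put $h_t=k+t(h-k)$. We move first the point of evaluation and then the domain:
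\begin{align*}
P_h(z_h(\vartheta))-P_h(z_k(\vartheta))&=(h-k)(\vartheta)\int_0^1\partial_s(P_h\circ\xi)\bigl(h_t(\vartheta),\vartheta\bigr)\dd t,\\
P_h(z_k(\vartheta))-P_k(z_k(\vartheta))&=\frac1\pi\int_0^1\!\!\int_\T\log|z_k(\vartheta)-z_{h_t}(\eta)|\,(h-k)(\eta)\dd\eta\dd t .
\end{align*}
By \eqref{disk} and Lemma \ref{potential} with $\nu=\frac12$, the integrand in the first line is $1+O(\rho^{1/4})$. So that line differs from $(h-k)(\vartheta)$ by at most $C\rho^{1/4}\|h-k\|$.

For the second line we use $|re^{i\vartheta}-r'e^{i\eta}|^2=rr'|e^{i\vartheta}-e^{i\eta}|^2+(r-r')^2$. It shows that the kernel differs from $\log|e^{i\vartheta}-e^{i\eta}|$ by at most $M_\rho(\vartheta-\eta)$, where
\[
M_\rho(\tau)=\sup\Bigl\{\frac12\Bigl|\log\Bigl(rr'+\frac{(r-r')^2}{|1-e^{i\tau}|^2}\Bigr)\Bigr|:\ \sqrt{1-2\rho}\leq r,r'\leq\sqrt{1+2\rho}\Bigr\}.
\]
Hence the second line differs from $-\mathcal K(h-k)(\vartheta)$ by at most $\|M_\rho\|_{L^1}\|h-k\|$. The argument of the logarithm lies between $\frac12$ and $7|1-e^{i\tau}|^{-2}$, and $M_\rho(\tau)\to0$ as $\rho\to0$ for each $\tau\neq0$. By dominated convergence, $\|M_\rho\|_{L^1}\to0$. We may thus take $\kappa(\rho)=C\rho^{1/4}+\|M_\rho\|_{L^1}$.
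\end{proof}

\subsection{Interaction between different components}

\begin{lem}\label{inter}
For $v,\tilde v\in\mathcal B$,
\begin{align*}
\|H_v\|_{C^2(A)}&\leq C, & \|H_v-H_{\tilde v}\|_{C^2(A)}&\leq C\|v-\tilde v\|,\\
\|E_v\|_{C^2(B)}&\leq C(\delta+d), & \|E_v-E_{\tilde v}\|_{C^2(B)}&\leq C(\delta+d)\|v-\tilde v\| .
\end{align*}
Moreover, at $v=0$ we have $\|E_0\|_{C^2(B)}\leq C(\delta+d^2)$.
\end{lem}

\begin{proof}
By \eqref{sep}, the kernel defining $H_v$ is bounded in $C^2(A)$, uniformly in $y\in B$. In \eqref{E},
\[
\Bigl|\delta\,\frac{z-\zeta^jy}{1-\zeta^j}\Bigr|\leq\frac12\quad(z,y\in B),\qquad
\Bigl|\frac{\eps z}{d-y}\Bigr|\leq\frac12\quad(z\in B,\ y\in A).
\]
Since $\ell$ vanishes to second order at $0$ and $\eps/\delta=d$, the two kernels in \eqref{E}, including their factors $1/\delta$, have $C^2(B)$ norms at most $C\delta$ and $Cd$ respectively, uniformly in $y$. This gives the bounds on the left.

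None of the kernels depends on $v$. Replacing $v$ by $\tilde v$ changes each domain of integration by a set of area at most $2\pi\|v-\tilde v\|$, and changes the coefficient of $|z|^2$ by at most $\pi\delta\|v-\tilde v\|$. This gives the bounds on the right. Finally, the second integral in \eqref{E} vanishes when $v=0$.
\end{proof}

\subsection{The remainder}
By \eqref{W1}, \eqref{W2} and \eqref{N}, we have $\mathcal F=\mathcal L+\mathcal R$, where
\begin{align*}
\mathcal Lv&=\bigl(f,\ g-\mathcal Kg+2\pi b\cos\vartheta\bigr),\\
\mathcal R_1(v)&=\Omega^{-1}\,\Pi\bigl[H_v\circ z_f-\tfrac12P_f\circ z_f\bigr],\\
\mathcal R_2(v)&=\Pi\bigl[\delta^{-1}\mathcal N(\delta g)+2\pi b\re(z_{\delta g}-e^{i\vartheta})+E_v\circ z_{\delta g}\bigr].
\end{align*}
Since $\mathcal F$ and $\mathcal L$ take values in $Y$, so does $\mathcal R=(\mathcal R_1,\mathcal R_2)$.

\begin{pro}\label{remainder}
The map $\mathcal R:\mathcal B\to Y$ has Lipschitz constant at most $C(\kappa(\delta)+\delta+d)$, and $\|\mathcal R(0)\|\leq C(\delta+d^2)$.
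\end{pro}

\begin{proof}
The segment from $z_h(\vartheta)$ to $z_k(\vartheta)$ is radial and lies in $A$. Hence, for $G,\tilde G\in C^1(A)$,
\[
\|G\circ z_h-\tilde G\circ z_k\|\leq\sup_A|G-\tilde G|+\sqrt2\,\sup_A|\nabla\tilde G|\,\|h-k\| .
\]
By this inequality and Lemma \ref{inter}, the map $v\mapsto H_v\circ z_f$ has size and Lipschitz constant at most $C$. The same holds for $v\mapsto P_f\circ z_f$, by \eqref{N} and Lemma \ref{self}. The factor $\Omega^{-1}=d^2/(\Omega_0+b)$ has size and Lipschitz constant at most $Cd^2$, and therefore so does $\mathcal R_1$.

The three terms of $\mathcal R_2$ have Lipschitz constants at most $\kappa(\delta)$, $C\delta$ and $C(\delta+d)$, by Lemma \ref{self}, \eqref{geom} and Lemma \ref{inter} respectively. At $v=0$ only the last term is left, and it is at most $C(\delta+d^2)$.
\end{proof}

\section{Inversion of the linear part and proof of the main theorem}\label{s5}

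\begin{pro}\label{fixed}
For all sufficiently small $\delta,d>0$, the equation $\mathcal F(v)=0$ has exactly one solution in $\mathcal B$. It satisfies
\begin{equation}\label{size}
\|v\|\leq C(\delta+d^2).
\end{equation}
\end{pro}

\begin{proof}
We first invert $\mathcal L:X\to Y$. Each $\varphi\in\mathcal E$ splits as $\varphi=\varphi_1\cos\vartheta+\tilde\varphi$, with $\tilde\varphi\in X_2$ and $|\varphi_1|+\|\tilde\varphi\|\leq C\|\varphi\|$. The operator $I-\mathcal K$ multiplies the $n$-th mode by $1-\frac1n$, whose inverse for $n\geq2$ is $1+\frac1{n-1}$. Comparing Fourier coefficients, the unique solution $(g,b)\in X_2\times\R$ of $g-\mathcal Kg+2\pi b\cos\vartheta=\varphi$ is
\[
b=\frac{\varphi_1}{2\pi},\qquad g=\tilde\varphi+\Gamma*\tilde\varphi,\qquad\text{where }\ \Gamma(\tau)=\frac1\pi\sum_{n\geq2}\frac{\cos n\tau}{n-1}.
\]
As $\Gamma\in L^2(\T)\subset L^1(\T)$, convolution with $\Gamma$ is bounded on $C(\T)$. Thus $\mathcal L$ has a bounded inverse, which is independent of $\delta$ and $d$.

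The zeros of $\mathcal F$ are the fixed points of $\mathcal T=-\mathcal L^{-1}\mathcal R$. By Proposition \ref{remainder}, if $\delta$ and $d$ are small, then $\mathcal T$ is $\frac12$-Lipschitz on $\mathcal B$ and $\|\mathcal T(0)\|\leq C(\delta+d^2)\leq\frac1{16\pi}$. So $\mathcal T$ is a contraction of $\mathcal B$ into itself, and its fixed point satisfies $\|v\|\leq2\|\mathcal T(0)\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $d=\eps^\alpha$ and $\delta=\eps^{1-\alpha}$, which both tend to $0$ with $\eps$. Let $v=(f,g,b)$ be given by Proposition \ref{fixed}, and set
\[
\mathcal D_1^\eps=e^{i\frac{\pi\sigma}\m}D_f,\qquad \mathcal D_2^{\eps,\sigma}=D_{\delta g},\qquad \Lambda_\eps=\frac bd .
\]
Then $\Omega_\eps=\Omega$, and \eqref{ansatz} is the vorticity \eqref{config} rotated by $\pi\sigma/\m$. The domains are star-shaped, hence simply connected. Property (2) follows from \eqref{sep}. Property (1) holds because $\zeta D_f=D_f$ and the reflection of $\mathcal D_1^\eps$ in the real axis is $e^{-i\pi\sigma/\m}D_f=\zeta^{-\sigma}\mathcal D_1^\eps=\mathcal D_1^\eps$.

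The function $W_1$ is constant on the curve $z_f$, and $W_2$ is constant on the curve $z_{\delta g}$. Since $\nabla P_0$ is Lipschitz, \eqref{W1}, \eqref{W2} and Lemmas \ref{inter} and \ref{potential} give
\[
\bigl\|\nabla\bigl(W_1-\tfrac12|z|^2\bigr)\bigr\|_{C^{0,\nu}(A)}\leq Cd^2,\qquad
\|\nabla(W_2-P_0)\|_{C^{0,\nu}(A)}\leq C\delta^{\frac{1-\nu}2}.
\]
By Lemma \ref{level} and \eqref{size}, the functions $f$ and $\delta g$ belong to $C^{1,\nu}(\T)$ for small $\eps$, and they tend to $0$ in that space. Moreover, \eqref{size} gives
\[
|\Lambda_\eps|\leq C\Bigl(\frac\delta d+d\Bigr)=C\bigl(\eps^{1-2\alpha}+\eps^\alpha\bigr)\longrightarrow0 .
\]
This proves (3). The interfaces are now known to be $C^1$ curves, and $\Phi$ is constant on each of them. Lemma \ref{criterion} and the rotation invariance of \eqref{euler} yield (4).
\end{proof}

The hypothesis $\alpha<\frac12$ was used only in the last display. It can be relaxed by the standard observation that a patch induces no net velocity on itself.

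\begin{pro}\label{supp}
Theorem \ref{main} holds for $0<\alpha<\frac23$, with $|\Lambda_\eps|\leq C(\eps^{2-3\alpha}+\eps^\alpha)$.
\end{pro}

\begin{proof}
Keep the notation above and let $D=D_{\delta g}$. Since $W_2$ is constant on $\partial D$, we have $\int_D\partial_1W_2=0$. Also $\int_D\partial_1P_{\delta g}=0$, because the kernel $(z-y)/|z-y|^2$ is antisymmetric. By \eqref{W2}, Lemma \ref{inter} and \eqref{size},
\[
-2\pi^2b=\int_D\partial_1E_v=\int_\D\partial_1E_0+O\bigl((\delta+d)^2\bigr).
\]
The $z_1$-derivative of the first kernel in \eqref{E} is harmonic in $z$ and in $y$, and it vanishes at $z=y=0$. By the mean value property, its integral over $\D\times\D$ is zero. The term $|z|^2$ contributes nothing by symmetry, so $\int_\D\partial_1E_0=-\pi^2d^2$. Hence $|b|\leq C(\delta^2+d^2)$, and dividing by $d$ gives the claim.
\end{proof}

\appendix

\section{Technical results on potentials and level curves}\label{app}

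\begin{lem}\label{potential}
If $\nu\in(0,1)$ and $\|h\|\leq\frac14$, then $\|\nabla P_h-\nabla P_0\|_{C^{0,\nu}(A)}\leq C\|h\|^{\frac{1-\nu}2}$.
\end{lem}

\begin{proof}
In complex notation,
\[
\nabla(P_h-P_0)(z)=\frac1\pi\int_A\frac{(\one_{D_h}-\one_\D)(y)}{\bar z-\bar y}\dd y .
\]
Let $q=\frac2{1+\nu}\in(1,2)$. The function $y\mapsto(z-y)^{-1}$ is bounded in $L^q(A)$, uniformly in $z\in A$. The substitution $y=z+(z'-z)w$ gives
\[
\Bigl\|\frac1{z-\cdot}-\frac1{z'-\cdot}\Bigr\|_{L^q(\C)}=|z-z'|^\nu\Bigl\|\frac1{w(1-w)}\Bigr\|_{L^q(\C)},
\]
and the last norm is finite since $q<2<2q$. By \eqref{geom}, the norm of $\one_{D_h}-\one_\D$ in the dual space $L^{2/(1-\nu)}$ is at most $(2\pi\|h\|)^{\frac{1-\nu}2}$. The claim follows from H\"older's inequality.
\end{proof}

\begin{lem}\label{level}
Let $\nu\in(0,1)$, and let $W_*$ be either $\frac12|z|^2$ or $P_0$. There is $c=c(\nu)>0$ with the following property. Suppose that $W\in C^1(A)$ satisfies $\mu:=\|\nabla(W-W_*)\|_{C^{0,\nu}(A)}\leq c$, that $h\in C(\T)$ satisfies $\|h\|<\frac14$, and that $W\circ z_h$ is constant. Then $h\in C^{1,\nu}(\T)$ and $\|h'\|_{C^{0,\nu}}\leq C\mu$.
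\end{lem}

\begin{proof}
Let $w=W\circ\xi$ on $[-\frac14,\frac14]\times\T$. The function $W_*\circ\xi$ does not depend on $\vartheta$. Its $s$-derivative is either $1$ or \eqref{disk}, so it is Lipschitz and at least $\frac23$. Hence, for small $c$,
\[
\partial_sw\geq\tfrac12,\qquad\|\partial_sw\|_{C^{0,\nu}}\leq C,\qquad\|\partial_\vartheta w\|_{C^{0,\nu}}\leq C\mu .
\]
Since $h$ is continuous and $w(h(\vartheta),\vartheta)$ is constant, the implicit function theorem shows that $h\in C^1(\T)$, with
\[
h'(\vartheta)=-\frac{\partial_\vartheta w}{\partial_sw}\bigl(h(\vartheta),\vartheta\bigr).
\]
In particular $\|h'\|\leq C\mu$, so the map $\vartheta\mapsto(h(\vartheta),\vartheta)$ has Lipschitz constant at most $C$. The same formula then gives the H\"older bound.
\end{proof}

\end{document}
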